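# Exact multiscaling exponents near the ferromagnetic–spin glass transition of the P-spin and Random Energy Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the growth exponents of the free energy moments of the Ising $P$-spin glass with ferromagnetic couplings, for every $P\ge3$ including the Random Energy Model. At glassy temperatures the $k$-th central moment of $\ln Z$, $k\ge1$, equals $N^{o(1)}(1+p_NN^{k/2})$, where $p_N$ is the probability of ferromagnetic order. Contrary to an earlier claim, there is no multiscaling at the transition point itself. Multiscaling does occur at distance $x\sqrt{\ln N/N}$ on the glass side of the finite size threshold, with exponents $\max(0,k/2-a)$. We show that $a=x^2$ when $P\to\infty$, and we compute $a$ for all large even $P$.

Saakian [1] proposed to recognize statistical complexity from the finite size corrections to the free energy. His example is Derrida's Random Energy Model (REM) [2] with one ferromagnetic level. Its border between the ferromagnetic (FM) and spin glass (SG) phases is the decoding threshold of Sourlas's code [3]. There the mean of $\ln Z$ has a correction of order $N^{1/2}$ [1,4]. The main claim of [1] is that the variance has order $N^{3/2}$, so that different moments scale with different indices. This value cannot be right, because the Gaussian Poincaré inequality bounds the variance by $\beta^2N/2$. We determine whether multiscaling occurs at all, where, and with which exponents, both in the REM and at every finite $P\ge3$.

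Rigorous work on fluctuations covers the REM and the high temperature $P$-spin model without FM couplings [5], even models in a field [6], and quadratic FM couplings for spherical [7] and Ising [8] spins. The Ising FM–SG border is left open in [8]. In zero field and at low temperature, Chatterjee's method [9] improves the Poincaré bound by a logarithm, and for $P=2$ the variance lies between orders $N^{4/15}$ and $N^{7/15}$ [10]. To identify exponents we need a bound $N^{o(1)}$ for $P\ge3$, which we prove on the way. The results are statements A–D below. To our knowledge the multiscaling law they give is new.

Take $N$ spins $\sigma_i=\pm1$, with magnetization $m=N^{-1}\sum\sigma_i$ and overlap $R=N^{-1}\sum\sigma_i\tau_i$. Put $\xi(r)=r^P$ for $3\le P<\infty$, and $\xi(r)=1\{r=1\}$ for $P=\infty$. The Hamiltonian is $-U$, where

$$U(\sigma)=X(\sigma)+JN\xi(m),\qquad X(\sigma)=\sqrt{N/2}\;g\cdot w(\sigma).\tag{1}$$

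Here $g$ is a standard Gaussian vector, and the unit vectors $w(\sigma)$ satisfy $w(\sigma)\cdot w(\tau)=\xi(R)$. The case $P=\infty$ is the REM of [1]. We allow $P$ to depend on $N$, and we study

$$F=\ln\sum_\sigma e^{\beta U(\sigma)},\qquad S_k=\mathbb E|F-\mathbb EF|^k,\qquad k\ge1 .$$

Fix $\beta>0$ and $\bar J\ge1+\beta/4+(\ln2)/\beta$. Let $0\le J\le\bar J$ and let $N$ be large. Positive constants $c,C$ may depend on $\beta$, $\bar J$ and the order of a moment, but not on $N,P,J$. The symbol $\omega$ denotes any factor $\exp(C(\ln N)^{2/3})=N^{o(1)}$. We write $L=\beta\sqrt{N/2}$ for the Lipschitz constant of $F$ in $g$, $\Phi$ for the normal distribution function, and $\langle\cdot\rangle$ for the Gibbs average.

Put $\epsilon=(4\beta\bar J)^{-3}$ and define the FM configurations and their probability by

$$\mathcal F=\{\sigma:\xi(m)>\epsilon\},\qquad p_N=\mathbb E\langle1_{\mathcal F}\rangle .$$

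Let $Z^+$ and $Z^-$ be the parts of the partition function inside and outside $\mathcal F$. Let $Z_0=e^{F_0}$ be the whole partition function at $J=0$. Since $|\xi(r)|\le|r|^3$,

$$\xi(m)\le\epsilon^{1/3}m^2,\qquad \beta J\xi(m)\le m^2/4\qquad\text{outside }\mathcal F.\tag{2}$$

We first compare $Z^-$ with $Z_0$ by gauge symmetry, as in [8]. At $J=0$ the averaged Gibbs measure is uniform. Denote the uniform average by $\mathbf E$. Under it, $|m|\ge r$ has probability at most $2e^{-Nr^2/2}$. Thus (2) gives

$$\mathbb E|Z^-/Z_0-1|\le\mathbf E1_{\mathcal F}+C\,\mathbf E\big[N|m|^3e^{Nm^2/4}\big]\le CN^{-1/2}.\tag{3}$$

In particular $\ln(Z^-/Z_0)$ has an exponential upper tail. Except with probability $4e^{-N^{1/5}/2}$, the set $|m|\le N^{-2/5}$ carries half of $Z_0$, and then $Z^-/Z_0\ge c$. On the exceptional event we use $|\ln(Z^-/Z_0)|\le CN+2\beta\max|X|$. Therefore

$$\|\ln Z^--F_0\|_k\le C.\tag{4}$$

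Next we bound the fluctuations of $F_0$. Take two systems at $J=0$, with disorders $g$ and $tg+\sqrt{1-t^2}\,g'$, where $g'$ is an independent copy. Let $\langle\cdot\rangle_t$ be their product Gibbs average and put $M_j(t)=\mathbb E\langle|R|^j\rangle_t$. We use three facts.

(i) At $t=0$ the overlap is an average of independent signs, so $M_j(0)\le(j/N)^{j/2}$.

(ii) For even $j$, $M_j$ is a power series in $t$ with nonnegative coefficients of sum at most $1$. This follows by expanding each $\langle\sigma_{i_1}\cdots\sigma_{i_j}\rangle$ in Hermite polynomials [9]. Hölder's inequality then gives $M_j(t^\alpha)\le M_j(t)^\alpha$ for $0\le\alpha\le1$.

(iii) Let $R_{ab}$ be the overlap of replica $a$ of the first system with replica $b$ of the second. Gaussian integration by parts gives

$$\frac d{dt}\mathbb E\langle\varphi(R)\rangle_t=L^2\,\mathbb E\big\langle\varphi(R_{11})[\xi(R_{11})-\xi(R_{12})-\xi(R_{21})+\xi(R_{22})]\big\rangle_t .\tag{5}$$

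All four overlaps have the same law. By Hölder's inequality, as in Latała's argument [11], $M_j'\le\kappa NM_{j+3}$ with $\kappa=\max(1,2\beta^2)$.

Put $b_j(t)=(j/N)^{j/2}e^{j(1+t)}$. Since $b_{j+3}/b_j\le C(j/N)^{3/2}$, we can fix $\delta\in(0,e^{-7}]$ so that

$$\kappa Nb_{j+3}\le jb_j=b_j'\qquad(6\le j\le\delta N).\tag{6}$$

We prove by downward induction, over multiples $j\le\delta N$ of $6$, that

$$M_j(t)\le b_j(t)+t^{\Delta_j}\qquad(0\le t\le1)\tag{7}$$

with suitable $0<\Delta_j\le N$.

Let $n$ be the largest such multiple and $t_0=n/(\kappa N)$. Since $M_{n+3}\le M_n$, fact (iii) gives $M_n(t)\le M_n(0)e^{\kappa Nt}$. Hence $M_n\le b_n$ on $[0,t_0]$ and $M_n(t_0)\le e^{-n}$. By (ii), (7) holds with $\Delta_n=n/\ln(1/t_0)\ge cN$.

Suppose that (7) holds at $j+6$ with exponent $\Delta$. Integrating (iii) twice and using (i) and (6), we get

$$M_j(t)\le b_j(t)+(\kappa N/\Delta)^2\,t^\Delta .\tag{8}$$

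Choose $t_*<1$ so that the last term equals $b_j(1)$ at $t=t_*$. Put

$$\ell_j=-\ln(2b_j(1))\ge\frac j2\ln\frac N{e^5j},\qquad \Delta_j=\frac{\ell_j}{\ln(1/t_*)}<\Delta .$$

Then $M_j(t_*)\le2b_j(1)=t_*^{\Delta_j}$. For $t\ge t_*$, fact (ii) gives $M_j(t)\le t^{\Delta_j}$. For $t\le t_*$, the last term of (8) equals $b_j(1)(t/t_*)^\Delta\le t^{\Delta_j}$. This proves (7) at $j$.

To measure the loss in the exponent, put $\gamma_j=\ln(2\kappa N/\Delta_j)$. Our choices give

$$\frac{\Delta}{\Delta_j}=1+\frac{\ln2+2\ln(\kappa N/\Delta)}{\ell_j},\qquad\text{so}\qquad\gamma_j\le\gamma_{j+6}\Big(1+\frac2{\ell_j}\Big).$$

Summing over multiples of $6$ and comparing with an integral,

$$\sum_j\frac2{\ell_j}\le\sum_j\frac4{j\ln(N/e^5j)}\le\frac23\ln\ln N+C .$$

Since $\gamma_n\le C$, every $\gamma_j$ is at most $C(\ln N)^{2/3}$. We have shown that

$$M_j(t)\le(e^4j/N)^{j/2}+t^{N/\omega}.\tag{9}$$

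Now use the Gaussian covariance identity [6,9]. If $W$ is the centered logarithm of a partition function, possibly restricted to a set of configurations, then

$$\mathbb E\,W\varphi(W)=\mathbb E\,\varphi'(W)T,\qquad T=L^2\int_0^1\langle\xi(R)\rangle_t\,dt,\tag{10}$$

where the average refers to the corresponding pair of systems. Take $W=F_0-\mathbb EF_0$ and $\varphi(W)=W^{2l-1}$ with $l$ even. Hölder's inequality and (9) give

$$\|W\|_{2l}^2\le(2l-1)\|T\|_l\le CN\int_0^1M_{3l}(t)^{1/l}dt\le\omega .$$

Together with (4), this yields for every $k$

$$\|F_0-\mathbb EF_0\|_k+\|\ln Z^--\mathbb EF_0\|_k\le\omega.\tag{11}$$

We turn to the FM part. Put $Y=\ln Z^+-\mathbb EF_0$ and $\mathbb P(Y\ge0)=\Phi(z)$. Since $F$ is within $\ln2$ of $\max(\ln Z^+,\ln Z^-)$,

$$\|F-\mathbb EF_0-Y_+\|_k\le\omega.\tag{12}$$

We use two standard Gaussian inequalities [12]. Enlarging a set by distance $r$ raises $\Phi^{-1}$ of its measure by at least $r$. Translating it by distance $r$ changes $\Phi^{-1}$ of its measure by at most $r$.

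The function $Y$ is $L$-Lipschitz. It increases by at least $\epsilon Lr$ when $g$ moves to $g+rw(\mathbf1)$, where $\mathbf1=(1,\dots,1)$. Hence all difference quotients of $y\mapsto\Phi^{-1}(\mathbb P(Y<y))$ lie between $1/L$ and $1/(\epsilon L)$. Inverting this function, we obtain

$$Y\overset{d}{=}\psi(G),\qquad\epsilon L\le\psi'\le L,\qquad\psi(-z)=0,\tag{13}$$

with $G$ standard normal. Raising $J$ by $r$ is the same as translating $g$ by $r\sqrt{2N}\,w(\mathbf1)$, so also

$$0\le z(J+r)-z(J)\le r\sqrt{2N}.\tag{14}$$

Let $G'$ be an independent copy of $G$. By (13),

$$\|Y_+-\mathbb EY_+\|_k\asymp\sqrt N\,\|(G+z)_+-(G'+z)_+\|_k\asymp\frac{\sqrt N\,\Phi(z)^{1/k}}{1+z_-}=:V_k ,$$

where $z_-=\max(0,-z)$. For $z\ge-1$ the middle norm lies between two positive constants. For $z<-1$ its $k$-th power is comparable to $\mathbb E(G+z)_+^k\asymp\Phi(z)|z|^{-k}$. With (12) this gives

$$cV_k-\omega\le S_k^{1/k}\le CV_k+\omega.\tag{15}$$

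It remains to express $z$ through $p_N$. By (11), $|\ln Z^--\mathbb EF_0|\le N^{1/4}$ except with probability $O(N^{-K})$, for every $K$. On this event $\langle1_{\mathcal F}\rangle\ge1/2$ if $Y\ge N^{1/4}$, and $\langle1_{\mathcal F}\rangle\le e^{-N^{1/4}}$ if $Y\le-2N^{1/4}$. By (13), up to errors $O(N^{-K})$, the probability $p_N$ lies between $\frac12\Phi(z-CN^{-1/4})$ and $\Phi(z+CN^{-1/4})$. Therefore, for each fixed $K$,

$$p_N+N^{-K}\asymp\Phi(z)+N^{-K}.\tag{16}$$

The denominator of $V_k$ is $O(\sqrt{\ln N})$ unless $\Phi(z)N^{k/2}\le1$. So (15) and (16) prove the following moment law.

**A.** *For every $\beta>0$ and $k\ge1$, uniformly in $3\le P\le\infty$ and $0\le J\le\bar J$,*

$$\omega^{-1}\big(1+p_NN^{k/2}\big)\le1+S_k\le\omega\big(1+p_NN^{k/2}\big).\tag{17}$$

At glassy temperatures $1+S_k$ can be replaced by $S_k$. By *glassy* we mean that $\rho=\mathbb E\langle\xi(R)\rangle_1$, taken at $J=0$, stays bounded away from zero. The constants may then depend on this bound.

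Every $\beta>2\sqrt{\ln2}$ is glassy for all $P$, because

$$\tfrac12\beta N(1-\rho)=\mathbb E\langle X\rangle\le\mathbb E\max X\le N\sqrt{\ln2}.$$

For fixed $P$, $\rho$ tends to the $P$-th moment of the Parisi measure [13]. So the condition holds throughout the phase where the limiting free energy is below the annealed one.

To justify the replacement we show that $S_k\ge1/\omega$. The function $\mathbb E\langle\xi(R)\rangle_t$ is nonnegative, as in (ii), and $2\beta^2N$-Lipschitz by (5). Hence (10) gives $\operatorname{Var}F_0\ge\rho^2/8$. By (11) and the Paley–Zygmund inequality, two independent copies of $F_0$ differ by at least $\rho/4$ with probability at least $1/\omega$. If $p_N\le N^{-1/4}$, then (3) and

$$e^{F-F_0}=\frac{Z^-/Z_0}{1-\langle1_{\mathcal F}\rangle}$$

give $\mathbb P(|F-F_0|>\rho/16)\le CN^{-1/4}$. Thus $S_k\ge1/\omega$. If $p_N>N^{-1/4}$, then (17) already gives $S_k\ge1$.

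Consider now the border itself. Define the finite size threshold $J_N$ by $\mathbb EY(J_N)=0$. It is unique, since $\partial_JY\ge\beta\epsilon N$. Keeping only $\sigma=\mathbf1$ gives the lower bound, and Jensen's inequality the upper bound, in

$$N(\beta J-\ln2-\beta^2/4)\le\mathbb EY\le N(\beta J-\epsilon^{2/3}/2)+\ln2 .$$

So $J_-\le J_N\le\bar J-1$, with $J_-=\epsilon^{2/3}/(3\beta)$. At $J_N$, (13) gives $|\psi(0)|\le L$ and hence $|z|\le1/\epsilon$. Combining (14) and (15), we obtain:

**B.** *If $J\ge J_N-O(N^{-1/2})$, then $S_k\asymp N^{k/2}$ for every $k\ge1$. There is no multiscaling on the border or in the FM phase.*

To move into the SG phase we need the slope of $\mathbb EY$. Suppose that $\sigma\in\mathcal F$ is at Hamming distance $d$ from the nearer of $\pm\mathbf1$. Then $1-\xi(m)\ge c\ln(1/\xi(m))\ge2cPd/N$. Summing over $d$ gives, for $\lambda>0$,

$$\sum_{\mathcal F}e^{-\lambda N(1-\xi(m))}\le2\exp(Ne^{-c\lambda P}).\tag{18}$$

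For $P=\infty$ this is trivial, with $e^{-cP}=0$.

The Gaussian variable $U(\sigma)-U(\mathbf1)$ has mean $-JN(1-\xi(m))$ and variance $N(1-\xi(m))$. Let $J\ge J_-/2$ and $s=\min(\beta,J_-/2)$. Then

$$0\le\ln Z^+-\beta U(\mathbf1)\le\frac\beta s\ln\sum_{\mathcal F}e^{s(U(\sigma)-U(\mathbf1))}.$$

Jensen's inequality and (18) with $\lambda=s^2/2$ give

$$0\le\mathbb E\ln Z^+-\beta JN\le C(1+Ne^{-cP}).\tag{19}$$

Since $\mathbb EY$ is convex in $J$, it follows that for $J\ge3J_-/4$

$$\partial_J\mathbb EY\ge\beta N(\theta-o(1)),\qquad\theta=\max(\epsilon,\,1-Ce^{-cP}).$$

Now take

$$J=J_N-x\sqrt{\ln N/N},\qquad x>0.\tag{20}$$

By (14), $\Phi(z)\ge N^{-x^2-o(1)}$. By Gaussian concentration,

$$\Phi(z)\le\exp\big(-(\mathbb EY)^2/2L^2\big)\le N^{-\theta^2x^2+o(1)}.$$

With (16) and (17), this proves our main result.

**C.** *Let $3\le P\le\infty$, let $\beta$ be glassy, and let $J$ be given by (20). Write $p_N=N^{-a}$. Then for every $k\ge1$*

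$$\boxed{\,S_k=N^{\max(0,\;k/2-a)+o(1)}\,},\qquad\theta^2x^2-o(1)\le a\le x^2+o(1).\tag{21}$$

*In particular $a\to x^2$ if $P\to\infty$ at any rate. At other temperatures (21) holds for $1+S_k$.*

The estimates are uniform for $x$ in compact subsets of $(0,\infty)$, and $p_N$ is continuous in $J$. So every $a>0$ is attained, for every $P$. Deeper in the SG phase, where $J_N-J\gg\sqrt{\ln N/N}$, all $S_k$ are at most $\omega$.

For comparison with [1] we locate $J_N$ at large $P$ and $\beta\ge2\sqrt{\ln2}$. Since $F_0/\beta$ decreases in $\beta$, the annealed bound at $2\sqrt{\ln2}$ gives $\mathbb EF_0\le\beta N\sqrt{\ln2}$.

For the converse, put $E^2=\ln2-e^{-c_1P}$, where $c_1$ is the value of $c\lambda$ in (18) at $\lambda=1/4$. Take $P$ large enough that $E^2\ge1/2$. Let $\mathcal N$ count the configurations with $X\ge EN$. Then $\mathbb E\mathcal N\ge cN^{-1/2}2^Ne^{-NE^2}$. Bounding the tail of $X(\sigma)+X(\tau)$ gives

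$$\frac{\mathbb E\mathcal N^2}{(\mathbb E\mathcal N)^2}\le CN\,\mathbf E\exp\frac{2NE^2\xi(m)}{1+\xi(m)} ,$$

where a term with $\xi=-1$ is read as zero. Outside $\mathcal F$ the exponent is at most $Nm^2/4$, by (2) and $\epsilon^{1/3}\le1/12$. Inside $\mathcal F$ we use $2\xi/(1+\xi)\le1-(1-\xi)/2$ and (18), which bound the contribution by $2$.

Hence $\mathbb P(F_0\ge\beta EN)\ge c/N$. The fourth moment in (11) then gives $\mathbb EF_0\ge\beta EN-\omega N^{1/4}$. Together with (19),

$$|J_N-\sqrt{\ln2}|\le C(e^{-cP}+N^{-2/3}).\tag{22}$$

So for the REM, and whenever $P\ge C\ln N$, statements B and C hold with $J_N$ replaced by $\sqrt{\ln2}$.

In this regime the nonnegative variable $\ln Z^+-\beta U(\mathbf1)$ has bounded mean, and all its $L^k$ norms are $O(\sqrt N)$. By interpolation they are $o(\sqrt N)$. At $J=\sqrt{\ln2}$, (12) therefore shows that $(F-\beta N\sqrt{\ln2})/\sqrt N$ converges to $\beta G_+/\sqrt2$ with all moments. In particular

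$$\mathbb EF-\beta N\sqrt{\ln2}\sim\frac{\beta\sqrt N}{2\sqrt\pi},\qquad S_2\sim\frac{\pi-1}{4\pi}\beta^2N.\tag{23}$$

The first formula confirms Eq. (22) of [1]. The second replaces its Eq. (26).

We now compute $a$ at fixed finite $P$. Put

$$\phi(h)=\lim N^{-1}\mathbb E\ln\sum_\sigma e^{\beta X+hNm},\qquad f(\mu)=\inf_h(\phi(h)-h\mu).$$

By the Parisi formula [13], $\phi$ is an infimum of functions $Q(h)+\text{const}$. Each $Q$ is obtained from $\ln\cosh$ by finitely many operations $Q\mapsto s^{-1}\ln\mathbb Ee^{sQ(\cdot+\chi)}$, with $\chi$ centered Gaussian and $0\le s\le1$. Under the tilted law, the new first derivative is the mean of $Q'$. The new second derivative is the mean of $Q''$ plus $s$ times the variance of $Q'$. So the inequality $0<Q''\le1-Q'^2$ is preserved.

This has two consequences. First, $\phi$ is convex and semiconcave, hence differentiable. By concentration and the Gärtner–Ellis theorem, $f(\mu)$ is then the limiting free energy at magnetization $\mu$. Second, taking Legendre transforms before the infimum gives, in the sense of distributions,

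$$f''(\mu)\le-\frac1{1-\mu^2},\qquad\text{so}\qquad f(\mu)\le f(0)-\mu^2/2 .\tag{24}$$

Thus $\mathbb EF/N\to\max_\mu(f(\mu)+\beta J\mu^P)$, as in [14], and the thermodynamic threshold is

$$J_c=\min_{0<\mu\le1}\frac{f(0)-f(\mu)}{\beta\mu^P}.\tag{25}$$

We have $J_c\le f(0)/\beta<\bar J$. By (2) and (24), the ratio is at least $2\bar J$ when $\mu^P\le\epsilon$. So all minimizers have $\mu^P>\epsilon$. The limit of $\mathbb EY/N$ is therefore strictly increasing and vanishes at $J_c$, which proves $J_N\to J_c$.

For large $P$ the minimizer is unique. Indeed, any minimizer satisfies $f(\mu)+\beta J_c\mu^P=f(0)\ge\beta J_c$, while (19) at $J_c/2$ gives

$$f(\mu)+\beta J_c\mu^P/2\le\beta J_c/2+Ce^{-cP}.$$

Subtracting, $\mu^P\ge1-Ce^{-cP}$. On that interval $f(\mu)+\beta J_c\mu^P$ is strictly concave for large $P$, by (24).

Suppose now that $P$ is even and that the minimizer $\mu$ is unique. From here on constants may depend on $P$. Put $h=\beta J_cP\mu^{P-1}$.

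We use Chen's theorem [15]. For the model in a field $h\ne0$, each $0<t<1$ and each $r>0$, there is $K$ such that

$$\mathbb E\langle1\{|R-u_t|\ge r\}\rangle_t\le Ke^{-N/K}.\tag{26}$$

To define $u_t$, let $q>0$ be the smallest point in the support of the Parisi measure, and let $Q_q$ be the solution of the Parisi equation at time $q$. Then $u_t$ is the unique solution in $[0,q]$ of

$$u=\mathbb E\,Q_q'(h+\chi_1)Q_q'(h+\chi_2),$$

where $\chi_1,\chi_2$ are centered jointly Gaussian, with variance $\beta^2Pq^{P-1}/2$ and covariance $t\beta^2Pu^{P-1}/2$. The number $v=\int_0^1u_t^P\,dt$ is positive [6].

We transfer (26) to $Z^+$ by linearizing the FM interaction, as in [8,14]. Let $J\to J_c$. By symmetry we keep only the half of $\mathcal F$ with $m>0$. Fix a small $\eta>0$. By uniqueness of $\mu$ and concentration, the configurations with $|m-\mu|>\eta$ carry an exponentially small part of $Z^+$, except with exponentially small probability. In particular $\partial_J\mathbb EY\sim\beta N\mu^P$.

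For $|m-\mu|\le\eta$,

$$\beta Jm^P=hm+f(0)-\phi(h)+O(\eta^2)+o(1).$$

Here we used $\phi(h)=f(\mu)+h\mu$, which holds because $m^P$ lies above its tangent at $\mu$. Except with exponentially small probability, $Z^+$ and the partition function in the field are within factors $e^{N\eta^2}$ of $e^{Nf(0)}$ and $e^{N\phi(h)}$. On this band the normalized Gibbs weights of $Z^+$ are then at most $e^{CN\eta^2}$ times those in the field. Choosing $2C\eta^2<1/K$ proves (26) for $Z^+$, with a new $K$.

Put $W=Y-\mathbb EY$ and $\Lambda(\lambda)=\ln\mathbb Ee^{\lambda W}$. By (10),

$$\Lambda'(\lambda)=\lambda\,\frac{\mathbb E\,Te^{\lambda W}}{\mathbb Ee^{\lambda W}} .$$

For $|\lambda|=O(\sqrt{\ln N/N})$, the tilting density has $L^2$ norm at most $e^{\lambda^2L^2}=N^{O(1)}$. By Cauchy–Schwarz, the probability in (26) still tends to zero after tilting. Dominated convergence in $t$ gives $\Lambda'(\lambda)=\lambda L^2(v+o(1))$, uniformly on this range.

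Under (20) we have $\mathbb EY\sim-\beta\mu^Px\sqrt{N\ln N}$. The Gärtner–Ellis theorem with speed $\ln N$ now gives $\mathbb P(Y\ge0)=N^{-\mu^{2P}x^2/v+o(1)}$. By (16), we have proved:

**D.** *Let $P\ge4$ be fixed and even, and suppose that (25) has a unique minimizer $\mu$. For each $\beta$ this holds for all sufficiently large $P$. Then in (21)*

$$a\longrightarrow\frac{\mu^{2P}\,x^2}{\int_0^1u_t^P\,dt}.\tag{27}$$

At finite $P$ the Hamiltonian of [1] sums only over distinct spin indices. For fixed $P$, passing to (1) changes the FM term by $O(1)$, multiplies the noise by $1+O(1/N)$, and adds an independent centered Gaussian field $X'$ of bounded variance. The first two changes move $F$ by $O(1)$ in every $L^k$. So does the third, since Jensen's inequality gives $\mathbb E\langle e^{\beta X'}\rangle^{\pm1}\le C$. Hence A–D hold for $1+S_k$ in that convention too, with $p_N$ and $J_N$ defined from (1).

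We return to the proposed criteria of complexity. In [1], maximal sensitivity of the magnetization and multiscaling are attributed to the same point. Statements B and C separate them. In the window of width $N^{-1/2}$ where the phases compete, all moments share one scale. Multiscaling appears a factor $\sqrt{\ln N}$ farther out, where a fraction $N^{-a}$ of the samples is ferromagnetic and gains an amount $N^{1/2+o(1)}$ in $\ln Z$. These samples control the moments with $k>2a$, and the glass controls those with $k<2a$. By (17), no choice of $J(N)$ and $P(N)$ in our range produces a spectrum with more than these two slopes.

Three questions remain. At fixed $P$ we have proved $J_N\to J_c$ without a rate, so the window is centered at $J_N$. For fixed $P$ not covered by D, the spectrum (21) is exact in terms of $a$, but we only have two-sided bounds on $a/x^2$. Finally, our constants depend on $\beta$, so zero temperature is not covered.
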